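# The long-range interacting Fermi polaron beyond the Thomas–Fermi approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state energy of an impurity in an ideal Fermi gas in two and three dimensions, when the interaction range is large compared with the Fermi wavelength. Starting from the many-body Hamiltonian in the thermodynamic limit, we prove that the leading correction to mean field equals the energy of a Fröhlich polaron plus the difference between a Thomas–Fermi and a Pekar energy. The formula is uniform in the impurity mass and in the coupling, up to any fixed multiple of the Fermi energy. In two dimensions the difference vanishes for attractive potentials, so the bosonization found by Myśliwy and Jachymski for a density functional extends to the quantum problem. The self-trapping transition of that functional does emerge for very light impurities, but it is absent from the leading-order energy at fixed mass ratio.

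*Introduction.* An impurity in a Fermi sea is dressed by particle–hole pairs. If the interaction reaches over many interparticle distances, the dressing cloud can contain many pairs, and expansions in their number become inadequate. This situation is relevant to excitons in doped layers and to ions in cold gases, for which ladder [2] and Monte Carlo [3] calculations are available.

Myśliwy and Jachymski [1] addressed it with a density functional, in which the impurity is uncorrelated with the gas and the gas is treated in the Thomas–Fermi approximation. They obtained the bosonic Pekar functional in two dimensions. In other dimensions they found an infinite series of self-interactions, which they called the Droste effect. Gaussian trial states then predicted a self-trapping transition. A related approach was later applied to dynamics [4]. In these works the approximations are assumed rather than derived.

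The idea that particle–hole pairs act as a bath of oscillators is old [5,6]. Rigorous results for dense gases include effective impurity dynamics [7] and, closest to our work, the Fröhlich-type dynamics derived by Hoang and Pickl [8]. Low-energy spectra have been obtained in a finite box when the fermions can be eliminated at second order [9]. Pekar's functional has been derived for bosonic media [10,11] and from a Hartree model of a crystal [12]. To our knowledge, neither a Fröhlich energy nor the functional of Ref. [1] has been derived as the ground state energy of a mobile impurity in an infinite Fermi sea.

Here we derive both. They describe complementary regimes and combine into one formula, valid for all masses. The proofs are given in the appendices.

*The model.* We consider spin-polarized fermions of mass $m_F$ and one impurity of mass $m_I$ in a periodic box of side $L$, in dimension $d=2$ or $3$. They interact through $V(x)=\lambda v(x/\ell)$ with $\lambda>0$. The profile $v\ne0$ is fixed, real and smooth, and satisfies
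$$|\partial^jv(x)|\le C_j\langle x\rangle^{-\zeta-|j|}$$
for some $\zeta>d$, where $\langle x\rangle=(1+x^2)^{1/2}$. This includes the Gaussian and ionic potentials of Ref. [1]. Potentials are periodized in the box.

We set $\hbar=2m_F=\ell=1$, so the long-range limit is $k_F\to\infty$. Let $\mu=k_F^2$ and $\xi_p=p^2-\mu$, and let $\gamma_0$ project onto $\xi_p<0$. For a one-body operator $W$, write ${:}W{:}=d\Gamma(W)-\operatorname{Tr}W\gamma_0$, where $d\Gamma$ denotes second quantization. The Hamiltonian is
$$H=-T\Delta_y+H_0+{:}V_y{:},\qquad H_0={:}\xi{:},\qquad V_y=V(\cdot-y),\tag{1}$$
with $T=m_F/m_I$. Its ground state energy $E_L\le0$ is the polaron energy with the mean-field shift removed. By $E$ we mean any limit point of $E_L$ as $L\to\infty$. We work at fixed $\mu$; Appendix C shows that fixing the particle number changes nothing.

The pressure of the free gas is $P(\mu)=(2\pi)^{-d}\int(\mu-p^2)_+\,dp$. The density is $\rho=P'(\mu)$ and the density of states is $\nu=P''(\mu)$. Besides the recoil energy $T$, the problem contains the pair energy $\Omega=2k_F$ and the relaxation energy $U=\nu\lambda^2$. We use the ratios
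$$g=\frac\lambda\mu,\qquad \alpha=\frac U\Omega\propto g^2k_F^{d+1},\qquad \theta=\frac TU .$$
The parameter $\alpha$ measures the number of pairs in the cloud.

We compare $E$ with three simpler energies. In infinite volume, the Thomas–Fermi energy of the gas in a potential $W$ is
$$F^{\rm TF}_\mu(W)=-\int\big[P(\mu-W)-P(\mu)+\rho W\big]dx .$$
With $V_\psi=V*|\psi|^2$ and $\|\psi\|_2=1$, the minimum of the functional of Ref. [1] and its Pekar approximation are
$$E_{\rm TF}=\inf_\psi\big\{T\|\nabla\psi\|_2^2+F^{\rm TF}_\mu(V_\psi)\big\},\qquad E_{\rm Pek}=\inf_\psi\big\{T\|\nabla\psi\|_2^2-\tfrac\nu2\|V_\psi\|_2^2\big\}.$$
Taylor's theorem gives
$$|E_{\rm TF}-E_{\rm Pek}|\le CgU.\tag{2}$$

The third energy belongs to the Fröhlich Hamiltonian
$$H_B=-T\Delta_y+\int\omega\,b^\dagger_{qn}b_{qn}+\int\big(\sqrt{\nu\omega}\,\hat V(q)e^{iq\cdot y}b_{qn}+{\rm h.c.}\big).$$
Here $n$ is a unit vector labelling a point of the Fermi surface, and $\omega=\Omega\,n\cdot q$. The integrals run over $n\cdot q>0$ with measure $dq\,dn/(2\pi)^d$, where $dn$ is normalized. We use only Feynman's representation [13] of its ground state energy,
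$$E_B=\mathsf E(K):=-\lim_{\tau\to\infty}\frac{\ln\mathcal Z_\tau(K)}\tau,\qquad \mathcal Z_\tau(K)=\mathbb E\exp\iint_{0<s<t<\tau}K(t-s,y_t-y_s)\,ds\,dt,\tag{3}$$
where $y_t$ is Brownian motion with generator $T\Delta$ and
$$K(t,y)=\nu\int|\hat V(q)|^2\cos(q\cdot y)\,\omega e^{-\omega t}.$$
The ratio $E_B/U$ depends only on $\alpha$ and $\theta$, and $E_{\rm Pek}/U$ only on $\theta$.

*The energy in the long-range limit.* Our main result is the following.

**Theorem.** Fix $g_0>0$. As $k_F\to\infty$,
$$E=E_B+\big(E_{\rm TF}-E_{\rm Pek}\big)+o(U),\tag{4}$$
uniformly in $0<m_I<\infty$ and $0<\lambda\le g_0\mu$.

It follows from two propositions, proved in Appendices B and C. Each concerns an arbitrary sequence of parameters with $k_F\to\infty$ and $g\le g_0$.

**Proposition 1.** If $\alpha\to\infty$, then $E=E_{\rm TF}+o(U)$.

**Proposition 2.** If $\alpha$ is bounded, then $E=E_B+o(U)$.

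*Proof of the theorem.* Every sequence has a subsequence of one of these two types. If $\alpha$ is bounded, then $g\to0$, and (4) follows from (2) and Proposition 2.

If $\alpha\to\infty$, it remains to show that $E_B=E_{\rm Pek}+o(U)$. For the $j$th member of the sequence, keep $\alpha$ and $\theta$ fixed and increase $k_F$. This leaves $E_B/U$ and $E_{\rm Pek}/U$ unchanged. By Proposition 2 we can reach $|E-E_B|\le U/j$ and $g\le1/j$. Proposition 1 and (2), applied to this new sequence, give the claim. ∎

*Bosonization in two dimensions.* For $d=2$ the pressure is exactly quadratic at positive arguments. If $V\le\mu$, then also $V_\psi\le\mu$, so $E_{\rm TF}=E_{\rm Pek}$ and
$$E=E_B+o(U).$$
Thus the quantum Fermi polaron has the energy of a quantum Bose polaron, for every mass and for attractive potentials as deep as $g_0\mu$. The Pekar functional of Ref. [1] is the limit $\alpha\to\infty$ of this statement.

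At finite $\alpha$, the functional is not sufficient. The bound $K(t,y)\le K(t,0)$ and Jensen's inequality give
$$-\frac\nu2\|V\|_2^2\le E_B\le-\nu\int\frac{\omega\,|\hat V(q)|^2}{\omega+Tq^2}<0 .\tag{5}$$
In contrast, $E_{\rm TF}=E_{\rm Pek}=0$ once $\theta$ exceeds a constant (Appendix B). For such $\theta$ and fixed $\alpha$, the functional misses the entire leading term.

*Three dimensions and the Droste effect.* By (2), bosonization also holds for $d=3$ whenever $g\to0$, however many pairs are present. At fixed $g$, the bracket in (4) accounts for the Droste series to all orders. The first term of that series is
$$\frac16P'''(\mu)\int V_\psi^3=\frac{d(d-2)}{24}\frac\rho{\mu^2}\int V_\psi^3 .$$
(The first arXiv version of Ref. [1] has $(d-2)(d-4)$ in place of $d(d-2)$.)

For attractive $V$, fixed $g$ and $\theta\to0$, the bracket equals $F^{\rm TF}_\mu(V)+\frac\nu2\|V\|_2^2+o(U)$, which is negative and of order $U$. The Droste effect is therefore a property of the Hamiltonian (1) itself.

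*Localization transition.* Whether the transition of Ref. [1] appears in the energy depends on $T/\Omega=m_F/(2m_Ik_F\ell)$. The next two statements are proved in Appendix D.

**Corollary 1.** If $k_F\to\infty$ and $T/\Omega\to0$, in particular at any fixed mass ratio, then
$$E=F^{\rm TF}_\mu(V)+o(U)$$
uniformly in $g\le g_0$.

This is the energy of a static impurity, and it has no threshold in $\lambda$. The gas is fast enough to follow the instantaneous position of the impurity, instead of responding to $|\psi|^2$.

For very light impurities the transition does appear, in the momentum variance $\langle-\Delta_y\rangle$ of the many-body ground state.

**Corollary 2.** Let $k_F\to\infty$ at fixed $\theta$, with $g>0$ fixed or with $g\to0$ and $\alpha\to\infty$. There is $\theta_c\in(0,\infty)$ such that the limit points of $\langle-\Delta_y\rangle$ vanish for $\theta>\theta_c$ and are positive for $\theta<\theta_c$.

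- For $d=3$, they stay bounded away from zero as $\theta\uparrow\theta_c$.
- For $d=2$ and $v$ of one sign, they tend to zero as $\theta\uparrow\theta_c$. In ordinary units, the threshold is
$$m_Im_F\Big(\int V\Big)^2=\pi c_*\hbar^4,\tag{6}$$
where $c_*\approx11.70$ is the squared $L^2$ norm of the Townes soliton [14].

This dependence on dimension is familiar from scaling arguments [15] and was found with Gaussian trial states in Ref. [1]. Here it is established for the many-body problem.

*Applications.* For $V=-V_0e^{-\Gamma x^2}$ in two dimensions, (6) gives $V_c\approx1.93\,\hbar^2\Gamma/\sqrt{m_Im_F}$, where the Gaussian ansatz has the prefactor $2$. This threshold applies when $m_F/m_I\gg k_F\ell$. At fixed mass ratio, Corollary 1 gives instead $E\simeq-m_FV_0^2/(8\hbar^2\Gamma)$ on both sides of $V_c$.

For $V=-C_4/(r^2+b^2)^2$, a fixed mass ratio and $k_Fb\to\infty$, we obtain
$$E\simeq-\frac{m_FC_4^2}{12\hbar^2b^6}\quad(d=2),\qquad E\simeq-\frac{m_Fk_FC_4^2}{32\hbar^2b^5}\quad(d=3,\ g\to0).$$
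In the long-range limit, the exciton and ion energies thus show no trace of self-trapping at leading order.

*Summary.* Equation (4) gives the energy of the long-range Fermi polaron for all masses. It proves that the functional of Ref. [1] is asymptotically exact when the cloud contains many pairs, and it supplies the replacement when it does not. We have not obtained a convergence rate, so we make no quantitative claim at moderate $k_F\ell$. Nor do our results determine the effective mass.

## Appendix A: The Fermi sea in a static potential

Constants $C$ may depend on $v$ and $g_0$. All potentials below are real, continuous and $O(\langle x\rangle^{-\zeta})$. Let
$$F^L_\mu(W)=\inf\operatorname{spec}(H_0+{:}W{:}).$$
This is nonpositive and concave in $W$. We use the following result of Frank, Lewin, Lieb and Seiringer (Theorem 2.3 of Ref. [16] and the thermodynamic limit stated after it). For $d\ge2$, the limit $F_\mu=\lim_LF^L_\mu$ exists and
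$$C_d\,F^{\rm TF}_\mu(W)\le F_\mu(W)\le0.\tag{A1}$$
For $\mu\le0$ this is the usual Lieb–Thirring inequality.

The bound $\mathbb 1(-\Delta+W\le\mu')\le e^{\beta(\mu'+\Delta-W)}$, with $\beta=1/(1+|\mu'|)$, shows that the density of the perturbed sea is at most $C(\|W\|_\infty)(1+|\mu'|)^{d/2}$ for all $L\ge1$. Hence $F^L_\mu$ is Lipschitz in the $L^1$ norm on uniformly bounded potentials, with a constant independent of $L$. It is therefore immaterial whether $W$ is periodized or, as in Ref. [16], restricted to the box. The convergence is also uniform on uniformly bounded, $L^1$-compact families.

Put $\|W\|_*=\|W\|_2+\|W\|_\infty$. A bounded concave function on a ball is Lipschitz on the ball of half the radius. So for $\|W\|_*,\|W'\|_*\le M\lambda$, (A1) gives
$$|F_\mu(W)|\le C_MU,\qquad |F_\mu(W)-F_\mu(W')|\le C_MU\,\|W-W'\|_*/\lambda.\tag{A2}$$
The same bounds hold for $F^{\rm TF}_\mu$.

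We need the local density approximation with an error small compared with $U$, even when $g$ is arbitrarily small.

**Lemma.** Fix $M$. As $k_F\to\infty$, we have $F_\mu(W)=F^{\rm TF}_\mu(W)+o(U)$, uniformly in $\lambda\le g_0\mu$ and in $W$ satisfying $|W|+\langle x\rangle|\nabla W|\le M\lambda\langle x\rangle^{-\zeta}$.

*Proof.* We combine a scaling identity with Kac's heat kernel method [17]. Constants may depend on $M$. Set
$$u(r)=\big[F_{r\mu}(W)-F^{\rm TF}_{r\mu}(W)\big]/U .$$
By (A1), $|u(r)|\le C(1+|r|)$, and $u(r)=0$ for $r<-Mg_0$.

Both energies obey
$$F_{r\mu}(W)=rF_\mu(W_r),\qquad W_r(x)=r^{-1}W(x/\sqrt r).\tag{A3}$$
For $r\in[\frac12,2]$ we have $\|W_r-W\|_*\le C\lambda|r-1|$. Thus (A2) gives
$$|u(r)-u(1)|\le C|r-1|.\tag{A4}$$

Next, for $\beta>0$,
$$-\beta^2\int e^{-\beta\mu'}F^L_{\mu'}(W)\,d\mu'=\operatorname{Tr}\big(e^{\beta(\Delta-W)}-e^{\beta\Delta}+\beta We^{\beta\Delta}\big).$$
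The density bound above justifies letting $L\to\infty$ on the left. By the Feynman–Kac formula, the right side is the integral over Brownian loops $x_t$ of $\Phi(\int_0^\beta W(x_t)dt)$, where $\Phi(z)=e^{-z}-1+z$. Loops that wind around the box contribute nothing in the limit. Replacing each remaining loop by its starting point gives $(4\pi\beta)^{-d/2}\int\Phi(\beta W)$, which is the same transform of $F^{\rm TF}_{\mu'}$.

Since $|\Phi'(z)|\le|z|e^{|z|}$ and a loop has mean size $O(\sqrt\beta)$, the error of this replacement is at most
$$C\beta^{(5-d)/2}e^{\beta\|W\|_\infty}\|W\|_2\|\nabla W\|_2 .$$
Taking $\beta=c/\mu$, we find $|\int e^{-cr}u(r)\,dr|\le C_c/k_F$ for every $c>0$.

Along any sequence with $k_F\to\infty$, every weak limit of $u$ therefore has vanishing Laplace transform and is zero. The average of $u$ over $[1-\delta,1+\delta]$ tends to zero, and (A4) gives $\limsup|u(1)|\le C\delta$ for every small $\delta$. ∎

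## Appendix B: Proof of Proposition 1

The Young and Gagliardo–Nirenberg inequalities give $\|v*|\psi|^2\|_2^2\le C\|\nabla\psi\|_2^2$ for $d=2,3$. Hence there is $\theta_0$ such that $E_{\rm TF}=E_{\rm Pek}=0$ for $\theta\ge\theta_0$. Since $E_L\le0$ is nondecreasing in $T$, it suffices to treat $\theta\le\theta_0$.

We fix a large length $R$ and a small length $a$, with $R/a$ an integer. The constants $C$ below do not depend on them.

**Upper bound.** Localize a near-minimizer of the functional with a smooth quadratic partition of unity into cubes of side $R$. The kinetic cost is $CT/R^2$. By concavity of $F^{\rm TF}_\mu$, the average potential energy does not increase. So some $\psi$ supported in one cube, which we centre at the origin, has energy at most $E_{\rm TF}+CU/R^2$.

Take the product of $\psi$ with the Fermi sea in the potential $V_\psi$. The lemma gives
$$E\le E_{\rm TF}+CU/R^2+o(U).$$

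**Lower bound.** As in the method of Lieb and Thomas [11], we first confine the impurity and reduce to finitely many field variables. We then localize these variables directly in the fermionic configuration space.

*Step 1.* By the IMS localization formula and translation invariance, we may confine $y$ to a cube of side $R$ with Dirichlet conditions, at a cost $CU/R^2$.

Divide the cube into $\mathcal N=(R/a)^d$ cells with centres $y_m$, and let $m(y)$ label the cell containing $y$. Since $\|V_y-V_{y_{m(y)}}\|_*\le Ca\lambda$, (A2) gives
$$aH_0+{:}(V_y-V_{y_{m(y)}}){:}\ \ge-CaU$$
for large $L$, uniformly in $y$. We are left with
$$H'=-T\Delta_y+\phi_{m(y)}+(1-a)H_0,\qquad \phi_m={:}V_{y_m}{:}\,.$$
Each $\phi_m$ is a symmetric function of the fermion positions $x_j$.

*Step 2.* Let $\sigma=aU$, and choose a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$. For $z\in\mathbb R^{\mathcal N}$ define
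$$\chi_z=\prod_m\sigma^{-1/2}\chi\Big(\frac{\phi_m-z_m}\sigma\Big).$$
Then $\int\chi_z^2\,dz=1$. Since $\int\chi\chi'=0$, the IMS formula reads
$$H_0=\int\chi_zH_0\chi_z\,dz-\frac{\|\chi'\|_2^2}{\sigma^2}\sum_{j,m}|\nabla V_{y_m}(x_j)|^2 .$$
The last term is at most $d\Gamma(J)$ in size, with $J=C\lambda^2\sigma^{-2}\sum_m\langle x-y_m\rangle^{-\zeta}$. Using $\rho=\nu\Omega^2/2d$, we find
$$\rho\int J\le\frac{C\mathcal N}{a^2\alpha^2}\,U=o(U),\qquad \|J/a\|_*\le\frac{C\mathcal N}{a^3\alpha^2}\,\lambda=o(\lambda).$$
This is where $\alpha\to\infty$ is used. By (A2), $aH_0-d\Gamma(J)\ge-CaU-o(U)$. Applying the IMS formula to $(1-2a)H_0$ therefore yields
$$H'\ge\int\chi_z\big[-T\Delta_y+\phi_{m(y)}+(1-2a)H_0\big]\chi_z\,dz-CaU-o(U).$$

*Step 3.* Let $\psi_z$ be the Dirichlet ground state of $-T\Delta_y+z_{m(y)}$, and let $p_m$ be its probability in cell $m$. On the support of $\chi_z$ we have $|\phi_m-z_m|\le\sigma$ for all $m$. Using this twice,
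$$-T\Delta_y+\phi_{m(y)}\ge T\|\nabla\psi_z\|_2^2+\sum_mp_m\phi_m-2\sigma .$$
With $W_p=\sum_mp_mV_{y_m}$, the bracket in Step 2 is thus at least
$$T\|\nabla\psi_z\|_2^2+(1-2a)\,F^L_\mu\Big(\frac{W_p}{1-2a}\Big)-2aU .$$

The $W_p$ lie in a compact family, so $F^L_\mu\to F_\mu$ uniformly in $z$. The lemma replaces $F_\mu$ by $F^{\rm TF}_\mu$, up to $o(U)$. Since $\|W_p-V_{\psi_z}\|_*\le Ca\lambda$, (A2) now gives
$$E\ge E_{\rm TF}-C(a+R^{-2})U-o(U).$$
Letting $a\to0$ and $R\to\infty$ completes the proof. ∎

## Appendix C: Proof of Proposition 2

Here $(\lambda/\Omega)^2=\alpha/(\nu\Omega)\to0$. Fix a small $\epsilon>0$ and define the momentum shells
$$S_0=\{|\xi_p|\le\epsilon\Omega\},\qquad S_\pm=\{\epsilon\Omega<\pm\xi_p<\Omega/\epsilon\}.$$
Split the momentum-space matrix of $V_y$ as $Y_y+Z_y+X_y$, where

- $Y_y$ contains the elements between $S_+$ and $S_-$;
- $Z_y$ contains the elements with both momenta outside $S_0$ and on the same side of the Fermi surface;
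- $X_y$ contains the rest.

**Step 1: only $Y_y$ matters.** For any state, with one-body density matrix $\gamma$, set $Q=\gamma-\gamma_0$. The inequality $\gamma^2\le\gamma$ implies $\operatorname{Tr}\xi Q\ge\operatorname{Tr}|\xi|Q^2$ (cf. Ref. [16]). Completing the square gives, for Hermitian $A$ and $\eta>0$,
$$\eta H_0+{:}A{:}\ \ge-\frac1{2\eta}\sum_{p,p'}\frac{|A_{pp'}|^2}{|\xi_p|+|\xi_{p'}|}.\tag{C1}$$
The bounds below hold as $L\to\infty$, uniformly in $y$.

The momenta with $|p|<k_F<|p+q|$ have measure $dp/(2\pi)^d$ at most $\nu\Omega|q|$. Also, the static Lindhard function is at most $\nu$ for $d=2,3$. These two facts give
$$\|Y_y\|_{\rm HS}^2\le CU\Omega,\qquad H_0+c\,{:}Y_y{:}\ \ge-Cc^2U.\tag{C2}$$

To treat $X_y$, first remove the block with $|\xi_p|,|\xi_{p'}|\le\delta$. Its trace norm is at most $C\nu\delta\|V\|_1$, which vanishes when $\delta\to0$ after $L\to\infty$. The remaining sums in (C1) converge to integrals, and there are two kinds of elements.

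Those that cross the Fermi surface with an energy transfer of at least $\Omega/\epsilon$ contribute at most $C\epsilon U$, by the measure bound above. Those with an index in $S_0$ contribute at most
$$C\int_{S_0}\frac{dp}{|\xi_p|^{1/2}}\int\frac{|\hat V(q)|^2\,dq}{|\xi_{p+q}|^{1/2}}\le C\nu\sqrt{\epsilon\Omega}\,\frac{\lambda^2}{\sqrt\Omega}=C\sqrt\epsilon\,U .$$
Here we used $|\xi_{p+q}|\ge k_F\big||p+q|-k_F\big|$ and the rapid decay of $\hat v$. With $\eta=\epsilon^{1/4}$, we conclude that $\eta H_0+{:}X_y{:}\ge-C\eta U$.

Finally, $Z_y$ only scatters particles or holes of energy above $\epsilon\Omega$. Hence
$$\pm{:}Z_y{:}\ \le\frac{C\lambda}{\epsilon\Omega}H_0=o(1)H_0 .$$

Let $H^Y=-T\Delta_y+H_0+{:}Y_y{:}$, with ground state energy $E^Y_L\le0$. The decomposition
$$H\ge(1-3\eta)H^Y+\eta(H_0+3\,{:}Y_y{:})+(\eta H_0+{:}X_y{:})+(\eta H_0+{:}Z_y{:})$$
gives $E_L\ge E_L^Y-C\eta U$.

Conversely, take a ground state of $H^Y$ in which the modes outside $S_\pm$ are unexcited. In it, ${:}X_y{:}$ has zero expectation, and $\langle H_0\rangle\le CU$ by (C2). Therefore
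$$|E_L-E^Y_L|\le C\epsilon^{1/4}U+o(U).\tag{C3}$$

**Step 2: integrating out the fermions.** We may now restrict to the finitely many modes in $S_\pm$. For a continuous impurity path on $[0,\tau]$, the linked-cluster theorem gives the Fermi-sea amplitude
$$\Big\langle\mathcal Te^{-\int_0^\tau(H_0+{:}Y_{y_t}{:})dt}\Big\rangle=\exp\sum_{j\ge2}\frac{(-1)^{j+1}}j\operatorname{Tr}(G\mathcal Y)^j .\tag{C4}$$
Here $G=(\partial_t+\xi)^{-1}$ on the time axis, and $\mathcal Y$ is multiplication by $Y_{y_t}\mathbb 1_{[0,\tau]}(t)$. The first-order term vanishes because $Y_y$ has no diagonal elements. The same formula holds for the trace divided by $\operatorname{Tr}e^{-\tau H_0}$, with $G$ antiperiodic on $[0,\tau]$.

In both cases the gap gives
$$\|G\mathcal Y\|\le\frac{C\lambda}{\epsilon\Omega},\qquad \|G\mathcal Y\|_{\rm HS}^2\le\frac{\tau\|Y_y\|_{\rm HS}^2}{2\epsilon\Omega}\le\frac{C\tau U}\epsilon .$$
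The series thus converges. For every path, the terms with $j\ge3$ sum to at most $\kappa U\tau$ in modulus, where $\kappa=C\lambda/(\epsilon^2\Omega)\to0$.

The term $j=2$ in (C4) is the action in (3), with the kernel
$$K_L(t,y)=\frac1{L^{2d}}\sum_{p\in S_-,\,p+q\in S_+}|\hat V(q)|^2\cos(q\cdot y)\,e^{-(\xi_{p+q}-\xi_p)t}.$$
It is real by inversion symmetry. For the trace, this term acquires Fermi factors $1-O(e^{-\epsilon\Omega\tau})$ and an extra piece with $t$ replaced by $\tau-t$. Together they change the action by $O(1)$ as $\tau\to\infty$, uniformly in the path.

**Step 3: from amplitudes to energies.** Let $\bar K(t)=\sup_y|K(t,y)|$ for any kernel. Cut the time axis into blocks of length $\tau$, whose Brownian increments are independent, and bound the interaction between blocks by $\bar K$. This shows that the limit (3) exists whenever $\bar K$ is integrable, and that
$$\big|\mathsf E(K)+\tau^{-1}\ln\mathcal Z_\tau(K)\big|\le\int_0^\infty\min(t/\tau,1)\bar K(t)\,dt.\tag{C5}$$
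Directly from (3), we also have $|\mathsf E(K)-\mathsf E(K')|\le\int_0^\infty\overline{K-K'}\,dt$.

For a lower bound on $E_L^Y$, apply the Feynman–Kac formula to the trace. Dropping the last unit of time from the action costs $O(1)$, and the heat kernel over that time is bounded. Hence
$$e^{-\beta E^Y_L}\le\operatorname{Tr}e^{-\beta H^Y}\le C'e^{\kappa U\beta}\mathcal Z_{\beta-1}(K_L),$$
with $C'$ independent of $\beta$. Letting $\beta\to\infty$ gives $E^Y_L\ge\mathsf E(K_L)-\kappa U$.

For an upper bound, take $\tau=M/\Omega$ with $M$ fixed, so that $\kappa U\tau=\kappa\alpha M\to0$. Evaluate $e^{-\tau H^Y}$ in the product of the constant impurity wave function and the Fermi sea. Since $\operatorname{Re}e^w\ge e^{-4|w|}$ for $|w|\le\frac14$, (C4) gives
$$E^Y_L\le-\tau^{-1}\ln\mathcal Z_\tau(K_L)+4\kappa U .$$

As $L\to\infty$, $K_L$ converges pointwise and boundedly to the corresponding integral $K^\epsilon$. Thus $\mathcal Z_\tau(K_L)\to\mathcal Z_\tau(K^\epsilon)$. For both kernels, the right side of (C5) is at most $CU/(\epsilon^2M)$ by (C2). Combining this with (C3),
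$$|E-\mathsf E(K^\epsilon)|\le C\epsilon^{1/4}U+\frac{CU}{\epsilon^2M}+o(U).\tag{C6}$$

**Step 4: the kernel.** Write $p=(k_F+u)n$, so that
$$\frac{dp}{(2\pi)^d}=\nu\Omega\,(1+u/k_F)^{d-1}du\,dn .$$
As $k_F\to\infty$, we have $\xi_p/\Omega\to u$ and $\xi_{p+q}/\Omega\to u+n\cdot q$. At fixed $q$ and $s=\Omega t$, the $p$ integral in $K^\epsilon$, divided by $\nu\Omega$, is bounded by $2\epsilon^{-1}e^{-2\epsilon s}$. It converges to
$$\int dn\;h_\epsilon(n\cdot q)\,e^{-s\,n\cdot q},\qquad h_\epsilon(w)=\big|\{u:\ -u,\ u+w\in(\epsilon,1/\epsilon)\}\big|.$$
As $\epsilon\downarrow0$, $h_\epsilon(w)$ increases to $w_+$, which reproduces the kernel $K$ of (3). By dominated convergence,
$$\lim_{\epsilon\to0}\ \limsup_{k_F\to\infty}\ U^{-1}\int_0^\infty\overline{K^\epsilon-K}\,dt=0 .$$
None of these estimates involves $T$. Taking $k_F\to\infty$, then $M\to\infty$, then $\epsilon\to0$ in (C6) completes the proof. ∎

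**Fixed particle number.** Restricting to $N=\operatorname{Tr}\gamma_0$ fermions preserves all lower bounds. The upper bound of this appendix can be carried out within that sector.

In Appendix B, fill instead the lowest $N$ levels of $-\Delta+V_\psi$, and call the highest one $\mu_L$. The energy of the gas is then at most $F^L_{\mu_L}(V_\psi)+o(1)$. Here $\mu_L\to\mu$, because a bounded integrable potential does not change the density of states per volume. By the finite-volume form of (A3) and $L^1$ continuity, $F^L_{\mu_L}(V_\psi)\to F_\mu(V_\psi)$, so the bound is unchanged.

## Appendix D: Self-trapping

*Proof of Corollary 1.* For $T/\Omega\to0$, the two sides of (5) agree up to $o(U)$. Thus $E_B=-\frac\nu2\|V\|_2^2+o(U)$. Passing to a subsequence, there are two cases.

If $\theta\to0$, concavity gives $F^{\rm TF}_\mu(V_\psi)\ge F^{\rm TF}_\mu(V)$, and a concentrated $\psi$ nearly attains this bound. So $E_{\rm TF}=F^{\rm TF}_\mu(V)+o(U)$, and likewise $E_{\rm Pek}=-\frac\nu2\|V\|_2^2+o(U)$.

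If $\theta$ stays away from zero, then $\alpha=T/(\theta\Omega)\to0$ and $g\to0$. We use (2) together with $F^{\rm TF}_\mu(V)=-\frac\nu2\|V\|_2^2+O(gU)$.

In both cases, (4) gives the claim. ∎

*Proof of Corollary 2.* Let $I=\|\nabla\psi\|_2^2$ and $D=-F^{\rm TF}_\mu(V_\psi)/U$. For $g\to0$, take $D=\frac12\|v*|\psi|^2\|_2^2$. By Proposition 1,
$$E/U\to e(\theta)=\inf_\psi(\theta I-D).$$
Any ground state at $T$ satisfies $E_L(T')\le E_L(T)+(T'-T)\langle-\Delta_y\rangle$. So the limit points of $\langle-\Delta_y\rangle$ lie between the one-sided derivatives of the concave function $e$.

Set $\theta_c=\sup D/I$, which is positive and, by Appendix B, finite. Then $e=0$ for $\theta\ge\theta_c$, while $e$ is negative and strictly increasing for $\theta<\theta_c$. It remains to find the left derivative at $\theta_c$.

For $d=3$, we have $D\le C\|\psi\|_4^4\le CI^{3/2}$. For each $\theta'<\theta_c$ there is $\psi$ with $D>\theta'I$, and hence with $I\ge c\theta'^2$. Using it as a trial state and letting $\theta'\uparrow\theta_c$ gives $e(\theta)\le-c\theta_c^2(\theta_c-\theta)$. The left derivative is therefore positive.

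For $d=2$, we have $D\le\frac12\|v*|\psi|^2\|_2^2$, with equality when $\psi$ is sufficiently spread out. The sharp inequality $\|\psi\|_4^4\le2I/c_*$, with equality for the Townes soliton, is proved in Ref. [14]. For $v$ of one sign it gives $\theta_c\le\hat v(0)^2/c_*$, and dilating the soliton gives equality. This is (6).

Moreover, $|\hat v(q)|^2\le(1-c_\delta)\hat v(0)^2$ for $|q|\ge\delta$, with $c_\delta>0$. The Fourier transform of $|\psi|^2$ is bounded by one, so
$$D\le(1-c_\delta)\theta_cI+Cc_\delta\delta^2 .$$
If $(1-c_\delta/2)\theta_c\le\theta<\theta_c$, every $\psi$ of negative energy thus has $I\le C\delta^2$. Hence $e(\theta)\ge-C\delta^2(\theta_c-\theta)$. Since $\delta$ is arbitrary, the left derivative vanishes. ∎
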